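# The Boolean Reconfiguration Dichotomy Fails on Three Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed constraint language $\Gamma$, the reconfiguration problem asks whether one solution of a $\Gamma$-instance can be turned into another by changing one variable at a time while keeping all constraints satisfied. For Boolean languages with constants, this problem is in P or PSPACE-complete. We show that this dichotomy does not extend to three-element domains, even when lists are allowed, unless P = NP or NP = PSPACE: two explicit relations give a coNP-complete problem. We deduce this from a complete classification of *sequential* languages, a class that contains 3-coloring. Such a language determines a finite set of rational ratios. Its reconfiguration problem is in P if these ratios are powers of a single integer, and coNP-complete otherwise.

## 1 Introduction

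A reconfiguration problem asks whether two solutions of a search problem are joined by a sequence of small changes that never leaves the set of solutions. See [10] for a survey.

A *constraint language* $\Gamma$ is a finite set of relations on a finite domain. An instance of $\mathrm{CSP}(\Gamma)$ applies relations of $\Gamma$ to tuples of variables, with repetitions allowed. The problem $\mathrm{Reconf}(\Gamma)$ takes an instance and two solutions $\alpha,\beta$. It asks whether they are joined by a sequence of solutions in which consecutive members differ on one variable. When $\Gamma$ consists of the arc relation of a digraph $H$, this is $H$-Recoloring.

The dichotomy for $\mathrm{CSP}(\Gamma)$ was proved first for two elements [17], then for three elements [4] and for *conservative* languages, which contain all unary relations [5], and finally in general [6, 22]. For reconfiguration the first step is known. Gopalan, Kolaitis, Maneva and Papadimitriou [9], with a correction by Schwerdtfeger [18], proved that $\mathrm{Reconf}(\Gamma)$ is in P or PSPACE-complete for every Boolean language with constants. Both papers ask about larger domains. We show that the three-element step and the conservative step both fail.

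Our domain is $\mathbb Z_3$. For $k\in\{2,5\}$, define a relation $R_k$ with coordinates $(x,y_1,\dots,y_k)$ as follows. Start with $x=0$ and $y_i=1-i$. Add $1$ to the coordinates in the order
$$x,\ y_1,\ x,\ y_2,\ \dots,\ x,\ y_k,$$
and do this three times, which leads back to the start. Let $R_k$ be the set of tuples visited. Thus $R_5$ has 30 tuples, and
$$R_2=\{002,102,112,212,210,010,020,120,121,221,201,001\}.$$

**Theorem 1.** *Let $\Gamma$ consist of $R_2$, $R_5$ and any set of unary relations on $\mathbb Z_3$. Then $\mathrm{Reconf}(\Gamma)$ is coNP-complete.*

A coNP-complete problem is in P only if P = NP, and is PSPACE-complete only if NP = PSPACE. The example can also be read over any larger domain. Barring these collapses, two is therefore the largest domain size for which the dichotomy holds.

Theorem 1 is a case of a classification. For $R\subseteq\mathbb Z_3^r$, draw an arc from $s$ to $s+e_i$ whenever both tuples lie in $R$, where $e_i$ is a unit vector. Call $R$ *sequential* if every tuple has at most one outgoing and at most one incoming arc. Its components are then directed paths and directed cycles. A language $\Gamma$ is *sequential* if its relations, and all relations obtained from them by identifying variables, are sequential.

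A cycle in one of these relations is a *gear* of $\Gamma$. The *period* of a gear is the vector $\pi$ that counts its steps in each coordinate. The *ratios* of $\Gamma$ are the numbers $\pi_i/\pi_j$, taken over all gears and all coordinates with $\pi_i,\pi_j>0$.

**Theorem 2.** *Let $\Gamma$ be a sequential language on $\mathbb Z_3$. If all ratios of $\Gamma$ are integer powers of one positive integer, then $\mathrm{Reconf}(\Gamma)$ is in P. Otherwise it is coNP-complete.*

All unary relations are sequential. The disequality relation on $\mathbb Z_3$ is a single gear with period $(3,3)$, so Theorem 2 contains the tractability of 3-Recoloring [8]. It also shows that $R_2$ and $R_5$ are each tractable on their own. This holds although shortest reconfiguration sequences can have exponential length, whereas the tractable Boolean cases have sequences of linear length [9, 18].

### 1.1 Our results and their relation to height functions

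The algorithm for 3-Recoloring [8] records how far each vertex has turned around the triangle of colors. We call this integer its *height*. Wrochna [21] replaced heights by walks in a square-free graph. Lévêque, Mühlenthaler and Suzan [15] carried the method over to digraphs. For reflexive digraphs they move vertices forward greedily until either the target is reached or a cycle of vertices blocks itself.

Heights and blocking cycles exist for all sequential languages, and they give the coNP upper bound. The new feature is that variables may turn at different speeds. A blocking cycle may then first appear after exponentially many moves.

If all ratios are powers of one integer, we find the first obstruction by eliminating variables from the fastest to the slowest. Otherwise, we show that the gears can implement $s\mapsto\lfloor as/b\rfloor$ for some coprime $a>b>1$. The residues modulo $b$ of the iterates of this map can be prescribed freely. One height can therefore encode a truth assignment, and a blocking cycle can check a formula.

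### 1.2 Related work

Dichotomies between P and PSPACE-complete are known for complete graphs [2, 8] and circular cliques [3]. Further tractable and hard targets appear in [14, 15, 21]. Kimura [12] studies $\mathrm{Reconf}(\Gamma)$ through partial polymorphisms and obtains tractable classes on all finite domains. The class coNP is known to arise for a different question, namely whether the *whole* solution graph is connected [7, 9, 18].

The lattice structure of height functions is classical; see Propp [16]. Our height systems resemble synchronous dataflow graphs [13], also called weighted T-systems [20]. The complexity of liveness for these was recently studied by Best, Devillers, Jančar and Ošťádal [1]. We use no result from that literature: here the rates are fixed by $\Gamma$, every move is reversible, and the input shows heights only modulo 3. Encoding bits by the residues of an orbit is modeled on the parity vectors of the $3x+1$ problem [19].

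We do not classify all three-element languages, and our hard example is not a single digraph.

### 1.3 Organization

Section 2 defines height systems. Section 3 proves their basic properties and the coNP upper bound. Sections 4 and 5 prove the two halves of Theorem 2. Section 6 deduces Theorem 1.

## 2 Preliminaries

Throughout, $\Gamma$ is a fixed sequential language. By passing to relations with identified variables, we assume that the variables of each constraint are distinct. We also assume that every variable occurs in a constraint. We write $z|_c$ for the restriction of a vector $z$ to the variables of a constraint $c$. Vectors are ordered coordinatewise, with meet $\wedge$ and join $\vee$. A *lift* of a vector over $\mathbb Z_3$ is an integer vector that reduces to it.

**Chains.** Let $z$ be a lift of a tuple of a sequential relation. Walk forward and backward from this tuple along its component, adding and subtracting the corresponding unit vectors to $z$. The vectors obtained form the *chain* through $z$. A chain is totally ordered, and consecutive elements differ by a unit vector.

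If the component is a path, the chain contains one lift of each of its tuples, and we put $\pi=0$. If it is a gear with period $\pi$, the lifts of each tuple in the chain form a coset of $\mathbb Z\pi$. Translating a chain by a vector divisible by 3 gives another chain of the same component.

**Height systems.** A *height system* assigns a chain $C_c$, with period $\pi_c$, to each constraint $c$ of an instance with variable set $V$. Its set of *solutions* is
$$\mathcal L=\{z\in\mathbb Z^V: z|_c\in C_c\text{ for all }c\}.$$
Two solutions are *adjacent* if they differ by a unit vector. Since chains are totally ordered, $\mathcal L$ is closed under $\wedge$ and $\vee$.

Given a solution $\alpha$ of the instance, we choose a lift $g$ and let $C_c$ be the chain through $g|_c$. Conversely, every height system with a solution $g$ arises in this way from $\alpha=g\bmod 3$.

**Monotone maps.** If $f:\mathbb Z\to\mathbb Z$ is nondecreasing and unbounded in both directions, its *adjoint* is $f^-(t)=\min\{s:f(s)\ge t\}$. Thus $f^-(t)\le s$ if and only if $t\le f(s)$. It follows that $(f_2\circ f_1)^-=f_1^-\circ f_2^-$.

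For two distinct variables $u,v$ that move in a gear $c$, put
$$f^c_{uv}(s)=\max\{z_v: z\in C_c,\ z_u=s\}.$$
We have
$$(f^c_{uv})^-(t)=f^c_{vu}(t-1),\tag{1}$$
because both sides equal the height of $u$ during the step that raises $v$ from $t-1$ to $t$.

## 3 General tools

**Lemma 3.** *Let $g$ be a lift of $\alpha$, with height system $\mathcal L$. Then $\alpha$ can be reconfigured to $\beta$ if and only if $g$ is connected in $\mathcal L$ to a lift of $\beta$.*

*Proof.* Every change of a value in $\mathbb Z_3$ adds a unique $\varepsilon\in\{1,-1\}$. Suppose that $z\in\mathcal L$, and that adding $\varepsilon$ to the variable $v$ in $z\bmod3$ gives a solution of the instance. In each constraint containing $v$, this change follows the unique outgoing or incoming arc. Hence $z+\varepsilon e_v\in\mathcal L$, and reconfiguration sequences lift. Conversely, paths in $\mathcal L$ reduce to reconfiguration sequences. ∎

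Say that $z\in\mathcal L$ is *stuck below* $h\in\mathcal L$ if $z\le h$, $z\ne h$, and no variable $v$ satisfies both $z_v<h_v$ and $z+e_v\in\mathcal L$.

**Lemma 4.** *Let $g,h\in\mathcal L$.*

1. *The solutions $g$ and $h$ are connected if and only if $g\wedge h$ and $g\vee h$ are. In that case, all solutions between $g\wedge h$ and $g\vee h$ lie in the same component.*
2. *If $g\le h$, then $g$ and $h$ are connected if and only if no solution $z\ge g$ is stuck below $h$.*

*Proof.* For $z\in\mathcal L$, the maps $y\mapsto y\wedge z$ and $y\mapsto y\vee z$ send adjacent solutions to adjacent or equal ones. Applying them with $z=g$ to a path from $g$ to $h$ connects $g$ to $g\wedge h$ and to $g\vee h$. If $z$ lies between $g\wedge h$ and $g\vee h$, then applying $y\mapsto y\wedge z$ to a path between these two connects $g\wedge h$ to $z$. This applies in particular to $z=g$ and $z=h$, which proves (1).

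If no $z\ge g$ is stuck below $h$, we reach $h$ from $g$ by raising variables one at a time. Conversely, suppose that $g$ and $h$ are connected, and let $g\le z\le h$ with $z\neq h$. By (1) there is a path from $z$ to $h$. Its image under $y\mapsto(y\vee z)\wedge h$ stays between $z$ and $h$. The first nontrivial step of the image shows that $z$ is not stuck. ∎

In a solution $z$, the *next variable* of a constraint $c$ is the variable raised in passing from $z|_c$ to its successor in $C_c$, if there is one. A variable $v$ *waits for* $u\ne v$ if $u$ is the next variable of a constraint containing $v$. Directed paths and cycles of this relation are *waiting paths* and *waiting cycles*.

**Lemma 5.**

1. *If $z$ has a waiting path from $v$ to $u$, then every solution $z'$ with $z'_u\le z_u$ satisfies $z'_v\le z_v$.*
2. *If no solution has a waiting cycle, then $\mathcal L$ is connected.*

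*Proof.* If $u$ is the next variable of $c$ in $z$ and $z'_u\le z_u$, then $z'|_c$ does not come after $z|_c$ in the chain. So $z'|_c\le z|_c$, and (1) follows by induction along the path.

If $\mathcal L$ is disconnected, Lemma 4 gives a solution $z$ stuck below some $h$. Let $z_v<h_v$. As $v$ cannot be raised, it is not the next variable of some constraint $c$ containing it. Since $z|_c$ comes before $h|_c$, the constraint $c$ has a next variable $u$, and $z_u<h_u$. So every variable that is below its height in $h$ waits for another such variable. This gives a waiting cycle. ∎

A solution $\beta$ may have infinitely many lifts in $\mathcal L$. Only polynomially many of them matter.

**Lemma 6.** *Given an instance of $\mathrm{Reconf}(\Gamma)$, we can in polynomial time either reject it correctly, or compute a family of height systems, each with a list of pairs $g\le h$ of solutions. The instance is positive if and only if every list contains a connected pair. In these systems, every variable moves in each of its chains, and all ratios are ratios of $\Gamma$.*

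*Proof.* Replace the relation of each constraint $c$ by its component containing $\alpha|_c$. Reject if $\beta|_c$ lies outside this component. If a coordinate is constant on the component, its variable can never change. Substitute the value of this variable everywhere, and repeat. Substitution turns a component into a union of paths, unless the substituted coordinate was constant on it. Hence no new ratios arise.

Now treat each connected part of the instance separately, and lift $\alpha$ to $g$. The lifts $h\in\mathcal L$ of $\beta$ are given by the linear equations
$$h|_c=b_c+n_c\pi_c$$
in integer unknowns $h$ and $n_c$, where $b_c\in C_c$ is a fixed lift of $\beta|_c$. Such systems can be solved in polynomial time [11]. Each $\pi_c$ is zero or positive in all coordinates, and the instance is connected. So the difference of two lifts is determined by any one coordinate, and all its coordinates have the same sign. There is therefore no lift, exactly one lift, or a progression $h^n=h^0+n\pi$ with $n\in\mathbb Z$ and $\pi$ positive.

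In the last case, let $m_c$ be the least $n$ with $h^n|_c\ge g|_c$. Then $h^{m_c-1}|_c\le g|_c$. If $c$ and $c'$ share a variable $v$, then
$$h^{m_c}_v\ge g_v\ge h^{m_{c'}-1}_v,$$
so $m_c\ge m_{c'}-1$. Consequently $n^+=\max_c m_c$ and $n^-=\min_c m_c-1$ differ by at most the number of constraints.

For $n>n^+$ we have $g\le h^{n^+}\le h^n$. By Lemma 4, if $g$ is connected to $h^n$, then it is connected to $h^{n^+}$. The case $n<n^-$ is symmetric. So we keep only the lifts with $n^-\le n\le n^+$.

For each remaining lift $h$, list the pair $(g\wedge h,\,g\vee h)$. Lemmas 3 and 4 finish the proof. ∎

**Corollary 7.** *For every sequential language $\Gamma$, the problem $\mathrm{Reconf}(\Gamma)$ is in coNP.*

*Proof.* A negative answer is certified by one of the lists in Lemma 6, together with a solution $z\ge g$ stuck below $h$ for each pair $g\le h$ in that list. These vectors have polynomial bit length. Membership in a chain can be tested in polynomial time by periodicity. ∎

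## 4 Ratios that are powers of one integer

In this section, all ratios of $\Gamma$ are powers of an integer $q$. We may assume $q\ge2$.

**Theorem 8.** *Under this assumption, $\mathrm{Reconf}(\Gamma)$ is in P.*

By Lemma 6, it suffices to decide whether two solutions $g\le h$ are connected. Let $n$ be the number of variables, and let $L$ bound the number of tuples in a relation of $\Gamma$. Put $d=h-g$. Call a variable $v$ *large* if $d_v>L(2n+1)$, and *small* otherwise. Large variables occur only in gears.

**Lemma 9.** *We can compute powers $\sigma_v$ of $q$, one for each large variable $v$, such that $\sigma_u/\sigma_v=(\pi_c)_u/(\pi_c)_v$ whenever a constraint $c$ contains large variables $u$ and $v$.*

*Proof.* Suppose that the gear $c$ makes $k$ full turns between $g$ and $h$. Then $k\pi_c\le d|_c\le(k+1)\pi_c$. If $c$ contains a large variable, then $k\ge2n$. So $d_u/d_v$ and $(\pi_c)_u/(\pi_c)_v$ agree up to a factor of $1+1/(2n)$.

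Consider a cycle of at most $n$ large variables in which consecutive ones share a constraint. The product of the ratios along it lies strictly between $1/2$ and $2$. It is a power of $q$, so it equals $1$. We can thus define $\sigma$ along a spanning forest. ∎

**Lemma 10.** *Let $z$ be a solution with $g\le z\le h$. Starting from $z$, raise large variables one at a time, staying below $h$, for as long as possible. The result can be computed in polynomial time.*

*Proof.* For large $v$, let $U_v$ be the minimum of $h_v$ and of all $f^c_{uv}(z_u)$ with $u$ small. For large $u,v$, let $f_{uv}=\min_c f^c_{uv}$. An empty minimum is $+\infty$, and we omit the corresponding terms.

We claim that the result is the least integer vector $w$, indexed by the large variables, that satisfies
$$w_v\ge z_v\quad\text{and}\quad w_v\ge\min\Big(U_v,\ \min_u f_{uv}(w_u)\Big)\qquad\text{for all large }v.\tag{2}$$
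The result satisfies (2), since each large variable has either reached its height in $h$ or waits for another variable. Conversely, let $w$ satisfy (2). Suppose that a current solution $z'$ is at most $w$ on the large variables, and that $v$ is raised. Then
$$z'_v+1\le\min\big(U_v,\min_u f_{uv}(z'_u)\big)\le w_v.$$
So the process never passes $w$, which proves the claim.

We solve (2) by elimination, allowing terms with $u=v$ to appear. Put $Q=L!$. We maintain that $U_v\ge z_v$ and $f_{uv}(z_u)\ge z_v$, and that each $f_{uv}$ is nondecreasing with
$$f_{uv}(s+\tau\sigma_u)=f_{uv}(s)+\tau\sigma_v,\qquad\text{where }\tau=\frac{Q}{\min(\sigma_u,\sigma_v)}.\tag{3}$$
Initially (3) holds because every nonzero entry of a period divides $Q$.

Choose a remaining variable $x$ with $\sigma_x$ maximum. Let $\kappa$ be the least $s\ge z_x$ with $s\ge f_{xx}(s)$, or $+\infty$ if there is none. By (3), only $Q$ values of $s$ need to be tested. Put $U'_x=\min(U_x,\kappa)$. Given the other coordinates, the least value of $w_x$ that satisfies the conditions for $x$ is
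$$\min\big(U'_x,\ \min_{u\ne x}f_{ux}(w_u)\big).$$
Lowering $w_x$ only weakens the other conditions, so we may substitute this expression for $w_x$. Nondecreasing maps commute with minima. The remaining system therefore has the form (2) again, after the updates
$$U_v\leftarrow\min\big(U_v,f_{xv}(U'_x)\big),\qquad f_{uv}\leftarrow\min\big(f_{uv},\,f_{xv}\circ f_{ux}\big).$$
By the choice of $x$, the maps $f_{ux}$ and $f_{xv}$ satisfy (3) with $\tau=Q/\sigma_u$ and $\tau=Q/\sigma_v$, respectively. Since $\sigma_u$ and $\sigma_v$ are powers of $q$, the larger of these two numbers is an integer multiple of the smaller. So (3) is preserved, and the other invariants follow from monotonicity. When all variables are eliminated, back substitution gives the least solution.

By (3), either $f_{uv}$ or its adjoint is determined by $Q$ consecutive values, which we store. Each of the two maps can be evaluated from the other by binary search. Each elimination at most doubles the largest value of $|f_{uv}(s)/\sigma_v-s/\sigma_u|$. Hence all numbers keep polynomial bit length. ∎

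*Proof of Theorem 8.* Start at $g$. Alternately apply Lemma 10 and raise one small variable, staying below $h$. Stop when, after an application of Lemma 10, no small variable can be raised. There are $O(n^2)$ rounds. The final solution is either $h$ or stuck below $h$, so Lemma 4 gives the answer. ∎

## 5 All other ratios

Let $\Lambda$ be the multiplicative group generated by the ratios of $\Gamma$. If all elements of $\Lambda$ above $1$ are integers, then $\Lambda$ is trivial or is generated by the least of them. That is the case of Section 4. So in this section we may fix
$$\lambda=a/b\in\Lambda\qquad\text{with } a>b>1\text{ coprime}.$$

**Theorem 11.** *Under this assumption, $\mathrm{Reconf}(\Gamma)$ is coNP-hard.*

All constraints in this section are gears. A coordinate that is constant on a gear receives a fresh variable. Such a variable never moves, and we ignore it.

### 5.1 Gadgets

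A *scale* of a height system is a positive rational vector $\sigma$ such that $\sigma|_c$ is proportional to $\pi_c$ for every $c$.

**Definition.** A *gadget* is a height system on a connected instance, with two distinct *terminals* called input and output. It must have a solution and a scale $\sigma$, and none of its solutions may have a waiting cycle. Its *slope* is $\sigma_{\rm out}/\sigma_{\rm in}$. It *realizes* $(s,t)$ if some solution has input $s$ and output $t$.

The *envelope* $f(s)$ of a gadget is the largest $t$ such that $(s,t)$ is realized. The *reverse envelope* $f^*(t)$ is the largest $s$ such that $(s,t)$ is realized. A map is *realizable* if it is the envelope of a gadget.

**Lemma 12.** *For a gadget of slope $\mu$, the maps $f$ and $f^*$ are well defined and nondecreasing. For some integer $N\ge1$, they satisfy $f(s+N)=f(s)+\mu N$ and $f^*(t+\mu N)=f^*(t)+N$. Moreover:*

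1. *The pair $(s,t)$ is realized if and only if $t\le f(s)$ and $s\le f^*(t)$.*
2. *If a solution $z$ has a waiting path from output to input, then $z_{\rm out}=f(z_{\rm in})$. If it has one from input to output, then $z_{\rm in}=f^*(z_{\rm out})$.*

*Proof.* Some positive multiple of $\sigma$ restricts to an integer multiple of $\pi_c$ for every $c$. Translation by this vector preserves the set of solutions. This set is connected by Lemma 5, so each terminal takes every integer value. Each chain stays at bounded distance from a line of direction $\sigma|_c$, so $z_{\rm out}-\mu z_{\rm in}$ is bounded. Hence both maxima exist and are periodic as stated. Taking joins of solutions shows that they are nondecreasing.

For (1), the conditions are clearly necessary. If they hold, take the meet of solutions realizing $(s,f(s))$ and $(f^*(t),t)$. Statement (2) follows from Lemma 5(1). ∎

**Lemma 13.** *The maps $f^c_{uv}$ and all translations $s\mapsto s+M$ are realizable. The composition of two realizable maps is realizable, and so is the minimum of two realizable maps of the same slope. Every gadget can be* padded*: without changing $f$, we can replace $f^*(t)$ by $f^*(t+K)$ for arbitrarily large $K$.*

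*Proof.* A single gear has only one next variable, so it has no waiting cycle. It realizes $f^c_{uv}$.

To compose two gadgets *in series*, identify the output of the first with the input of the second. They share only one variable, so no waiting cycle is created. Envelopes compose, and reverse envelopes compose in the opposite order.

Next take a gear in which at least two coordinates move, and let $x$ be one of them. No two consecutive steps raise $x$, since otherwise the gear would be a triangle in which only $x$ moves. Take two copies of its chain that share all variables except $x$. The two copies of $x$ are the terminals. In a solution, the two tuples are equal or consecutive in the chain. So the realized pairs are exactly those with $|s-t|\le1$.

A waiting cycle in this system would require the two constraints to have different next variables, both of them shared. If the tuples are equal, their next coordinates agree. If they differ, the next variable of the earlier tuple is a terminal. So the system is a gadget.

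Put $\ell\ge 1$ copies of it in series, and translate the output by $3m$. The result has envelope $s+\ell+3m$ and reverse envelope $t+\ell-3m$. This gives all translations. Taking $\ell=-3m$ large gives a gadget whose envelope is the identity and whose reverse envelope is $t+2\ell$. Appending it to another gadget pads that gadget.

Finally, take two gadgets of the same slope. By Lemma 12, we can pad them so that $f_i^*(f_j(s))>s$ for all $s$ and all $i,j\in\{1,2\}$. Identify their inputs, and identify their outputs. By Lemma 12(1), both realize $(s,\min(f_1(s),f_2(s)))$. A waiting cycle would have to pass from output to input in one gadget and return in the other. Lemma 12(2) would then give $z_{\rm in}=f_i^*(f_j(z_{\rm in}))$, a contradiction. So we have a gadget with envelope $\min(f_1,f_2)$. ∎

### 5.2 Realizable maps

The steps of a gear may be spaced irregularly. We now show that this irregularity can be removed. Put
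$$T(s)=\lfloor as/b\rfloor,\qquad A_1=b\mathbb Z,\qquad A_0=\mathbb Z\setminus b\mathbb Z,$$
and let $\theta_i(s)$ be the least element of $A_i$ that is at least $s$.

**Lemma 14.** *The maps $T$, $T^-$, $\theta_0$ and $\theta_1$ are realizable.*

*Proof.* Let $\rho_{p,r}(s)$ be the least integer that is at least $s$ and congruent to $r$ modulo $p$. Call $p\ge1$ *available* if $\rho_{p,0}$ is realizable. Using translations, all $\rho_{p,r}$ are then realizable. Note that $1$ is available.

*Claim 1. Let $\varphi$ be realizable with slope $1$, and let $A$ be the set on which the periodic function $\varphi(s)-s$ is minimum. Then the least period $p$ of $A$ is available.*

After a translation, we have $\varphi(s)\ge s$, with equality exactly on $A$. Compose the maps $s\mapsto\varphi(s+r)-r$ over all $r\in A\cap[0,p)$. The resulting map $\psi$ satisfies $\psi(s)\ge s$, and its set of fixed points is
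$$\{s: s+A\subseteq A\}=p\mathbb Z.$$
Being nondecreasing, $\psi$ never jumps over a fixed point. Hence its $p$-th iterate is $\rho_{p,0}$.

*Claim 2. Let $N\ge1$, and let $p$ be its largest available divisor. If $\varphi$ is realizable and $\varphi(s+N)=\varphi(s)+N$ for all $s$, then $\varphi(s+p)=\varphi(s)+p$ for all $s$.*

Fix $r$. The function $\varphi(\rho_{p,r}(s))-s$ is $N$-periodic and attains its minimum only on $r+p\mathbb Z$. So the least period of its set of minimizers is a multiple of $p$ and a divisor of $N$. By Claim 1 this period is available, so it equals $p$. Thus $\varphi(s)-s$ is constant on $r+p\mathbb Z$.

*Claim 3. For each $\mu\in\Lambda$, there are a realizable map $f$ and an available $p$ with $f(s+p)=f(s)+\mu p$ for all $s$.*

Let $f$ be a composition of maps $f^c_{uv}$ with total slope $\mu$, and choose $N$ as in Lemma 12. By (1) and Lemma 13, the adjoint $f^-$ is realizable. For every integer $k\ge1$, the map
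$$\varphi_k(s)=f^-(f(s)+k)$$
is realizable and satisfies $\varphi_k(s+N)=\varphi_k(s)+N$. By Claim 2, all these maps commute with translation by the same available $p$. Now $f(s+1)-f(s)\ge k$ holds if and only if $\varphi_k(s)\le s+1$. So the increments of $f$ are $p$-periodic, which proves the claim.

*Claim 4. For $f$, $p$ and $\mu$ as in Claim 3, every nondecreasing $\varphi:\mathbb Z\to\mathbb Z$ with $\varphi(s+p)=\varphi(s)+\mu p$ is realizable.*

For each $r$, we have $\varphi(\rho_{p,r}(s))=f(\rho_{p,r}(s))+\varphi(r)-f(r)$, so $\varphi\circ\rho_{p,r}$ is realizable. The minimum of these maps over $0\le r<p$ is $\varphi$.

We now apply Claim 3 with $\mu=a/b$. Since $\mu p$ is an integer, $b$ divides $p$. Claim 4 therefore applies to $T$. Taking the same $p$ and the identity map for $f$, it also applies to $\theta_0$ and $\theta_1$. For $\mu=b/a$, Claim 3 gives an available multiple of $a$, and Claim 4 applies to $T^-(t)=\lceil bt/a\rceil$. ∎

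We fix gadgets for these four maps. Their sizes depend only on $\Gamma$. We pad the gadgets for $\theta_0$ and $\theta_1$ so that they realize $(s,s)$ for all $s$.

### 5.3 Proof of Theorem 11

Let $\Phi$ be a CNF formula with variables $X_0,\dots,X_{n-1}$ and $m\ge2$ nonempty clauses, indexed by $\mathbb Z_m$. We construct an instance of $\mathrm{Reconf}(\Gamma)$ that is positive if and only if $\Phi$ is unsatisfiable.

**Encoding assignments.** An integer $s$ encodes the assignment in which $X_j$ is true if and only if $b$ divides $T^j(s)$. For $i\le j$ and $t\in\mathbb Z$, induction on $i$ gives
$$T^i(s+b^jt)=T^i(s)+a^ib^{j-i}t.$$
Thus adding $b^jt$ to $s$ leaves the values of $X_0,\dots,X_{j-1}$ unchanged. As $a$ and $b$ are coprime, a suitable $t$ gives $T^j(s)$ any desired residue modulo $b$. Hence every assignment is encoded by some integer, and the encoded assignment depends only on $s\bmod b^n$.

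**Literal gadgets.** For the literal $X_j$ put $\theta=\theta_1$, and for $\neg X_j$ put $\theta=\theta_0$. Compose in series $j$ gadgets for $T$, the gadget for $\theta$, and $j$ gadgets for $T^-$. Then append a padding gadget, which realizes $(s,s)$ and $(s+1,s)$ for all $s$. The result has slope $1$ and envelope
$$F=(T^j)^-\circ\theta\circ T^j.$$
Since $a>b$, the map $T$ is strictly increasing. Therefore:

- **(L1)** We have $F(s)=s$ if the literal is true in the assignment encoded by $s$, and $F(s)>s$ otherwise.
- **(L2)** The gadget realizes $(s,s)$ and $(s+1,s)$ for every $s$. In particular, $F^*(s)>s$.

For (L2), give the successive terminals the heights $s,T(s),\dots,T^j(s),T^j(s),\dots,T(s),s$, and then use the padding gadget.

**The instance.** Take variables $u_i$ for $i\in\mathbb Z_m$. For each literal of clause $i$, add its gadget with input $u_{i-1}$ and output $u_i$. Call this system the *ring*. It has a scale $\sigma$ with $\sigma_{u_i}=1$ for all $i$.

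Choose an integer $t_0\ge b^n$ such that $t_0\sigma|_c\in\mathbb Z\pi_c$ for all constraints $c$ of the ring. Multiplying out denominators gives such a number with polynomial bit length. Choose the least $k$ with $a^k\ge2t_0$. Attach to $u_0$ a *tail* consisting of $k$ gadgets for $T^-$ in series, and extend $\sigma$ to it. The output of the tail has scale $b^k/a^k$.

Let $g$ be a solution in which all terminals have height $0$. It exists because $T(0)=T^-(0)=0$. Let $h$ equal $g+t_0\sigma$ on the ring, and extend it along the tail in any valid way. Each of the fixed gadgets is periodic, so $g$ and $h$ can be computed in polynomial time from finite tables. The reduction outputs the underlying instance together with $\alpha=g\bmod3$ and $\beta=h\bmod3$.

**If $\Phi$ is unsatisfiable, the instance is positive.** By Lemmas 3 and 5, it suffices to show that no solution $z$ has a waiting cycle.

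Such a cycle cannot lie within one literal gadget or within the tail. It cannot use the tail at all, since the tail meets the ring only in $u_0$. So it splits into segments, each leading through one literal gadget from a terminal $u$ to the other terminal $u'$. There are two possibilities, by Lemma 12(2).

- If $u$ is the output, then $z_u=F(z_{u'})\ge z_{u'}$. By (L1), equality holds only if the literal is true at $z_{u'}$.
- If $u$ is the input, then $z_u=F^*(z_{u'})>z_{u'}$ by (L2).

The cycle returns to its start, so equality holds for every segment. Each segment thus leads from some $u_i$ to $u_{i-1}$, and the cycle goes around the whole ring. All $u_i$ have a common height, which encodes an assignment satisfying a literal of every clause. This is a contradiction.

**If $\Phi$ is satisfiable, the instance is negative.** Suppose that $s$ encodes a satisfying assignment, and put
$$B_s=\{z\in\mathcal L: z_{u_i}\le s\text{ for all }i\}.$$
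No step leaves $B_s$. Indeed, such a step would raise some $u_i$ to $s+1$ while $z_{u_{i-1}}\le s$. But the gadget of a true literal of clause $i$ forces $z_{u_i}\le F(s)=s$. Hence $B_s$ is a union of components of $\mathcal L$.

Let $h'\in\mathcal L$ be any lift of $\beta$. For each constraint $c$, the difference $(h'-h)|_c$ is a multiple of $\pi_c$. As the instance is connected, $h'=h+t\sigma$ for a single number $t$. Looking at $u_0$ and at the output of the tail shows that $t$ and $tb^k/a^k$ are integers. So $a^k$ divides $t$. All $u_i$ have height $t_0+t$ in $h'$, and this height is either at least $b^n$ or at most $-b^n$.

Choose a satisfying $s$ with $0\le s<b^n$. In the first case, $B_s$ contains $g$ but not $h'$. In the second case, $B_{s-b^n}$ contains $h'$ but not $g$. So $g$ is connected to no lift of $\beta$, and the instance is negative by Lemma 3. ∎

Corollary 7 and Theorems 8 and 11 together prove Theorem 2.

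## 6 The relations $R_2$ and $R_5$

It remains to check that our two relations are sequential, also when variables are repeated.

**Lemma 15.** *For $k\in\{2,5\}$, the language $\{R_k\}$ is sequential. The relation $R_k$ is a gear with period $(3k,3,\dots,3)$, and the ratios of the language are $1$, $k$ and $1/k$.*

*Proof.* Consider the closed walk of $6k$ steps that defines $R_k$. Let $n_i$ count the steps made so far by $y_i$. At all times,
$$n_1\ge n_2\ge\dots\ge n_k\ge n_1-1.$$
Hence $y_i-y_{i+1}\in\{1,2\}$ for $i<k$, and $y_1-y_k\in\{k-1,k\}$ modulo 3. Since $k\equiv2\pmod3$, cyclically consecutive $y$-coordinates always have different values.

Take two distinct positions on the closed walk. Name their tuples $s$ and $s'$ so that the walk leads from $s$ to $s'$ in at most $3k$ steps. On this stretch, each $y_i$ is raised at most twice.

Suppose that the stretch contains at least two $y$-steps. Then two cyclically consecutive $y$-coordinates both differ between $s$ and $s'$. They have different values in $s$, so they cannot be occurrences of one variable.

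Otherwise, the stretch is one of $x$, $y_i$, $xy_i$, $y_ix$ and $xy_ix$. In the last case, $x$ and $y_i$ change by different nonzero amounts, so again they cannot be occurrences of one variable. In all cases, $s\ne s'$.

Now identify variables in any way, and keep the tuples that respect the identification. If two kept tuples differ in a single variable, the stretch between them is $x$, $y_i$, $xy_i$ or $y_ix$. Along it, that variable increases by $1$. In the two-step cases, $x$ and $y_i$ are identified, so the intermediate tuple is not kept.

Thus every arc leads from a kept tuple to the next kept tuple on the closed walk. This proves that the relation is sequential. It also shows that any cycle goes once around the whole walk, which gives the statement on periods and ratios. ∎

*Proof of Theorem 1.* By Lemma 15, the language $\Gamma$ is sequential, and its ratios include $2$ and $5$. These are not powers of one integer, so Theorem 2 applies. ∎

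**Remark 16.** By Lemma 15 and Theorem 2, each of $R_2$ and $R_5$ alone gives a problem in P, even with all unary relations added. Nevertheless, distances can be exponential. Put $n$ copies of $R_2$ in series, each with input $x$ and output $y_2$, and normalize the scale to be $1$ at the input. The chain of $R_2$ is invariant under translation by $(2,1,1)$. So for any solution $g$, the vector $h=g+2^n\sigma$ is a solution, and it is connected to $g$ by Lemma 5. Every lift of $h\bmod3$ differs from $g$ at the input by an element of $2^n+3\cdot2^n\mathbb Z$. Every reconfiguration sequence from $g\bmod 3$ to $h\bmod 3$ therefore has at least $2^n$ steps.
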